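\documentclass[preprint,fleqn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Exact Path-Length and Robustness Laws for Networks Grown via an Achlioptas Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Jo, Yi, Kim, and Son indicate that networks built by an Achlioptas process (AP) have longer paths and are more fragile than networks built by a random process (RP). We determine both properties exactly for large networks. For static and growing networks, any number of choices, and any supercritical link density $\delta$, a single number $\rho$ controls them: the typical shortest-path length is asymptotic to $\ln N/\ln\rho$, and the threshold for random link or node failure is $1/\rho$. We obtain $\rho$ from a Riccati equation in the static case and from a scalar equation in the growing case. For two choices and every $\delta\ge1$, we prove that the static AP, static RP, growing AP, and growing RP networks have strictly increasing values of $\rho$. This establishes the order that was observed numerically at $\delta=1$.
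\end{abstract}
\maketitle

\section{INTRODUCTION}

The structure of a complex network is usually judged against that of a random one. In the Erd\H{o}s--R\'enyi network with $N$ nodes and $\delta N$ links, typical distances in the giant cluster are asymptotic to $\ln N/\ln(2\delta)$. The giant cluster survives random failures while the retained fraction exceeds $1/(2\delta)$. In the growing network of Callaway et al.~\cite{Callaway}, the same statements hold with $8\delta$ in place of $2\delta$. Both cases belong to the theory of random graphs with independent links~\cite{BJR}. An analogous distance law is known for preferential attachment~\cite{HZ}.

The Achlioptas process (AP)~\cite{ADS} selects each link according to the current cluster sizes, which destroys this independence. Its theory has concentrated on those sizes. The transition is continuous~\cite{daCosta,RW12}, the subcritical phase is understood for general size rules~\cite{RWsub}, and the giant cluster has a scaling limit for the rule of da Costa et al.~\cite{RWconv}. Sharp counts of tree clusters are available for the Bohman--Frieze rule~\cite{KR}. Growing AP networks have been studied by simulations and rate equations~\cite{Yi,Oh}.

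Jo, Yi, Kim, and Son~\cite{Jo} examined the interior of the giant cluster. At $\delta=1$, their simulations showed that the AP narrows the degree distribution, lengthens shortest paths, and lowers the tolerance to damage, in comparison with the random process (RP). We know of no formula for the path length or the failure threshold of these networks, and of no proof of the comparison. The present paper gives both.

Several tools are borrowed. Controlling a susceptibility over short time intervals goes back to Refs.~\cite{SW,RWsub}, and merging large clusters by a few additional links is used in Ref.~\cite{RW12}. Stochastic approximation of susceptibilities was developed for uniform attachment in Ref.~\cite{BBHR}. What we add is a closed system for path counts, its link to distances and thresholds, and the inequalities between the AP and the RP.

\section{Method}

Fix an integer $m\ge1$. In a \emph{link attempt}, two endpoints are chosen independently. Each is a node of smallest cluster size among $m$ independent uniform nodes, with ties broken uniformly. The link is added unless it is a loop or is already present. The RP is $m=1$, and the AP of Ref.~\cite{Jo} is $m=2$.

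A static network has $N$ nodes and $\lfloor\delta N\rfloor$ attempts, and time $t$ is the number of attempts divided by $N$. In a growing network, the arrival of node $n\le N$ is followed by $\lfloor\delta n\rfloor-\lfloor\delta(n-1)\rfloor$ attempts. As in Ref.~\cite{Jo}, the four cases with $m\le2$ are called SRP, SAP, GRP, and GAP. We write $n$ for the current number of nodes, $C_1$ for the largest cluster, and $d(u,v)$ for the distance. ``Whp'' means with probability tending to one, and $O_P$ denotes a bound in probability.

Let $T_s$ be the fraction of nodes in clusters of size at least $s$. A node $v$ in a cluster of size $s$ is chosen as a given endpoint with probability $w(v)/n$, where
\begin{equation}\label{weight}
w(v)=w_s=\sum_{j=0}^{m-1}T_s^{\,j}T_{s+1}^{\,m-1-j},\qquad (|C_1|/n)^{m-1}\le w(v)\le m .
\end{equation}

We use one notation for both kinds of network. If $F^0$ is the value of a quantity $F$ in a network without links, then $\partial F$ means $dF/dt$ with $F(0)=F^0$ in the static case, and $(F-F^0)/\delta$ in the growing case. Define numbers $P_s$ and polynomials $y_s(p)$ by
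\begin{align}
\partial P_s&=s\sum_{i+j=s}Q_iQ_j-2sQ_s,\label{P}\\
\partial(P_sy_s)&=\sum_{i+j=s}Q_iQ_j\,(iy_i+jy_j+2p\,y_iy_j)-2sQ_sy_s .\label{y}
\end{align}
Here $P_s^0=(P_sy_s)^0=\mathbf 1_{s=1}$, $T_s=1-\sum_{i<s}P_i$, and $Q_s=T_s^m-T_{s+1}^m=w_sP_s$. Equation~(\ref{P}) is the known rate equation~\cite{daCosta,Oh}. Both systems are solved recursively in $s$. Put
\[
S=1-\sum_sP_s,\qquad w=S^{m-1},\qquad \nu_s=Q_s-wP_s\ge0,\qquad A(p)=\sum_s\nu_sy_s(p),
\]
with $w=1$ for $m=1$. Note that $\sum_s\nu_s=1-w$. Finally, define the power series $\chi=\sum_\ell\pi_\ell p^\ell$ and its growth rate $\rho$ by
\begin{equation}\label{chi}
\partial\chi=2p\,q^2,\qquad q=w\chi+A,\qquad \chi^0=1,\qquad \rho=\limsup_{\ell\to\infty}\pi_\ell^{1/\ell}.
\end{equation}

Let $\Pi_\ell(v)$ count the self-avoiding paths of $\ell$ links that start at $v$, and let $\Pi_\ell=\sum_v\Pi_\ell(v)$. We need three elementary estimates. By Eq.~(\ref{weight}), $\deg v$ is dominated by a sum of independent Bernoulli variables of total mean $O(1)$ in the static case and $O(1+\ln(n/v))$ in the growing case. Hence all degrees are $O(\ln n)$, except with polynomially small probability, and $\mathbb E\sum_v(\deg v)^k=O(n)$. Next, a tree with $k$ links has at most $\sum_v(\deg v)^k$ homomorphisms into any graph~\cite{Sid}, so
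\begin{equation}\label{mom}
\mathbb E\sum_v\Pi_\ell(v)^k=O(n)\quad\text{for fixed }k,\ell .
\end{equation}
Finally, the probability that given pairs $uv$ are all linked is at most a product of factors $O(1/N)$ (static) or $O(1/\sqrt{uv})$ (growing). The expected number of cycles of a fixed length is therefore polylogarithmic.

\begin{lemma}\label{conv}
After division by $n$, the following quantities converge in probability:
(i) the number of nodes in clusters of size $s$, to $P_s$;
(ii) the sum of $\sum_up^{d(u,v)}$ over these nodes $v$, to $P_sy_s$;
(iii) $|C_1|$, to $S$;
(iv) $\Pi_\ell$, to $\pi_\ell$.
In the growing case, (i)--(iii) hold almost surely. In the static case, $S$ is continuous in $t$.
\end{lemma}

\begin{proof}
The quantities in (i) and (ii) have bounded increments. Their expected changes per attempt are the right-hand sides of Eqs.~(\ref{P}) and (\ref{y}) at the current values, up to $O(1/n)$. These are polynomials in finitely many of the quantities, so the differential equation method~\cite{Wormald} settles the static case. In the growing case, each drift depends only on earlier quantities and on the quantity itself, and is nonincreasing in the latter. One-dimensional stochastic approximation~\cite{Pemantle} and induction on $s$ give almost sure convergence.

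In the static case, (iii) is Theorem~1 of Ref.~\cite{RWconv}. It states that, for a merging, well-behaved rule whose rate equations have a unique solution, $|C_1|/N$ converges to the continuous function $1-\sum_sP_s$. That reference notes that the rule of da Costa et al.\ is covered.

In the growing case, (i) gives $\limsup|C_1|/n\le S$. Conversely, consider the clusters of size at least $K$ when $(1-\epsilon)n$ nodes are present. Split them into two groups with at least $\epsilon n$ nodes each. Every later attempt links the groups with probability at least $\epsilon^{2m}$. There are at most $2^{n/K}$ splits, so for large $K$ all are linked by time $n$, except with exponentially small probability. One cluster then contains all but $3\epsilon n$ of these nodes, which proves (iii).

For (iv), a new link $uv$ raises $\Pi_\ell$ by $2\sum_{i+j=\ell-1}\Pi_i(u)\Pi_j(v)$ unless $d(u,v)\le\ell$. The exception contributes $o(1)$ to the drift, and the martingale part is $o(n)$ by Eq.~(\ref{mom}). Write
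\[
\sum_vw(v)\Pi_i(v)=w\,\Pi_i+\sum_v\,[w(v)-w]\,\Pi_i(v).
\]
If $S>0$, then $w(v)\to w$ on $C_1$. All other nodes in clusters larger than $K$ form a fraction $T_{K+1}-S+o(1)$. By Eq.~(\ref{mom}) and the Cauchy--Schwarz inequality, their contribution is negligible as $K\to\infty$. The remaining clusters are trees, with $o(n)$ exceptions. By (ii) and induction, the displayed sum divided by $n$ tends to the coefficient of $p^i$ in $q$. Summing the drifts gives Eq.~(\ref{chi}).
\end{proof}

The lemma implies $\pi_\ell\ge S$ and, coefficient by coefficient, $w\chi\le q\le m\chi$. In particular, $\rho<\infty$.

Put $g(z)=\sum_sP_sz^s/s$ and $f_z=\sum_sQ_s(1-z^s)$ for $0\le z\le1$. Equation~(\ref{P}) gives $\partial g(z)=(S^m+f_z)^2-1$. Hence
\begin{equation}\label{count}
g(1)=1-t+\int_0^tS^{2m}\quad\text{(static)},\qquad g(1)=1-\delta+\delta S^{2m}\quad\text{(growing)}.
\end{equation}
Subtracting the static identities for $z$ and for $1$, and using $g(z)\le g(1)$, we obtain
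\begin{equation}\label{L2}
\int_0^tf_z^{\,2}\le1-z .
\end{equation}

The next lemma bounds $y_s$ by its value for a cluster assembled one node at a time. From now on, $b=2p$.

\begin{lemma}\label{tree}
Let $0<b\le2$ and $d_j=\prod_{i=0}^{j-1}\frac{b+i}{2+i}$. Then $y_s\le U_s:=\sum_{j=0}^{s-1}d_j$. Moreover, $U_s=\sum_\ell\gamma_\ell b^\ell$, where $\gamma_\ell$ is the probability that a uniform permutation of $s$ objects has more than $\ell$ cycles. In particular, $y_s\le1/(1-b)$ if $b<1$.
\end{lemma}

\begin{proof}
The product $k_s=(s+1)d_s=\prod_{i<s}\frac{b+i}{1+i}$ is the generating function of the number of cycles. Since $k_s-k_{s+1}=(1-b)d_s$, we have $(1-b)U_s=1-k_s$. This gives the expansion of $U_s$ and the recursion $(s+1)U_{s+1}-sU_s=1+bU_s$.

The expression $(i+j)U_{i+j}-iU_i-jU_j-bU_iU_j$ vanishes at $j=0$. Its increment from $j$ to $j+1$ is $b(U_{i+j}-U_j-U_id_j)$. This is nonnegative, because the ratios $d_{k+1}/d_k$ are nondecreasing and so $d_{j+k}\ge d_jd_k$. By Eqs.~(\ref{P}) and (\ref{y}), $y_s$ is a weighted mean of values of $(iy_i+jy_j+by_iy_j)/s$ with $i+j=s$. Induction on $s$ completes the proof.
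\end{proof}

\section{Results}

Our main results are the following two theorems. For a static network, $S$ and $\rho$ are evaluated at $t=\delta$.

\begin{theorem}\label{law}
Consider a static or growing network with $m\ge1$ and $S>0$. Then $1<\rho<\infty$, and the following hold as $N\to\infty$.

(a) For independent uniform nodes $u,v$ of $C_1$, $d(u,v)/\ln N\to1/\ln\rho$ in probability.

(b) Keep each link, or each node, independently with probability $p$. If $p<1/\rho$, the largest remaining cluster has $O_P(\sqrt N)$ nodes. If $p>1/\rho$, its size divided by $N$ is bounded away from zero in probability.

(c) In the static case, $1/\rho$ is the supremum of the $p$ for which $d\chi/dt=2p(w\chi+A)^2$, $\chi(0)=1$, has a finite solution on $[0,\delta]$. In the growing case, $1/\rho$ is the unique root $p\in(0,1)$ of
\begin{equation}\label{root}
F(p):=8\delta p\,S^{m-1}\Big[1+\sum_s\nu_s\,\big(y_s(p)-1\big)\Big]=1 .
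\end{equation}
\end{theorem}

For $m=1$, we recover $\rho=2\delta$ and $\rho=8\delta$.

\begin{theorem}\label{order}
(a) Every growing network with $m\ge2$ and $S>0$ has $\rho<8\delta$.

(b) For $m=2$ and every $\delta\ge1$, both AP networks have $S>0$, and
\[
1<\rho_{\rm SAP}<\rho_{\rm SRP}=2\delta<5.47\,\delta<\rho_{\rm GAP}<\rho_{\rm GRP}=8\delta .
\]
At $\delta=1$, we also have $\rho_{\rm GAP}<5.94$.
\end{theorem}

\medskip\noindent\emph{Degree distribution.}
First, the lowest coefficients of Eq.~(\ref{chi}) account for the narrower degree distribution seen in Ref.~\cite{Jo}. The mean degree is $\pi_1=2\delta$, and the variance is $\pi_2+\pi_1-\pi_1^2$. We have $\partial\pi_2=4q_1$, where $q_1$ is the mean degree of a chosen endpoint. The mean degree is $2(1-1/s)$ in a cluster of size $s$ and at least $2$ in the giant cluster, so it increases with cluster size. For $m\ge2$, the chosen endpoint has size tails $T_s^m\le T_s$, with strict inequality at $s=2$. Thus $q_1<\pi_1$, and the limiting degree variance is strictly smaller than for the RP.

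\medskip\noindent\emph{The growth rate.}
Next, we prove Theorem~\ref{law}(c) and $\rho>1$. In the static case, the series $\chi$ solves the Riccati equation wherever it converges, and its partial sums are subsolutions. This gives (c). Choose $t_1<\delta$ with $S(t_1)>0$. Then $\chi(t_1)\ge S(t_1)/(1-p)$, and while $\chi$ is finite,
\begin{equation}\label{ric}
2p\,w(t_1)^2\le-\frac{d}{dt}\frac1\chi\le2p\,m^2\qquad(t\ge t_1).
\end{equation}
For $p$ close to $1$, $\chi$ therefore diverges before time $\delta$, so $\rho>1$.

We also need
\begin{equation}\label{left}
\rho(t)\uparrow\rho(\delta)\quad\text{as }t\uparrow\delta .
\end{equation}
If this fails, there are $p_1<p_2$ for which $\chi$ is finite at all $t<\delta$ and diverges as $t\uparrow\delta$. By Eq.~(\ref{ric}), $\chi(p_1)$ and $\chi(p_2)$ are both of order $1/(\delta-t)$. But $\chi(p_1)\le O_L(1)+(p_1/p_2)^L\chi(p_2)$ for every $L$, a contradiction.

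The growing case requires control of the finite clusters. Let $M_k=\sum_{C\ne C_1}|C|^k$.

\begin{lemma}\label{finite}
In a growing network with $S>0$, $\limsup M_3/n$ is almost surely bounded by a constant.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. By Lemma~\ref{conv}, there is a $K$ such that, almost surely for all large $n$, $|C_1|\ge Sn/2$ and at most $\epsilon n$ other nodes lie in clusters larger than $K$. Start at a large time and stop when this fails.

Let $k\in\{3,7\}$. In one attempt, absorption by $C_1$ lowers $M_k$ in expectation by at least $2(S/2)^{2m-1}M_{k+1}/n$. Other mergers raise it by at most
\[
\frac{m^2}{n^2}\sum_{i=1}^{k-1}\binom ki M_{i+1}M_{k-i+1}.
\]
Split each $M_j$ into an $O(n)$ part and the part $M_j^>$ due to clusters larger than $K$. Log-convexity gives $M^>_{i+1}M^>_{k-i+1}\le M_1^>M^>_{k+1}\le\epsilon nM_{k+1}$. For $j\le k$ and any $\epsilon'>0$, we also have $M_j\le\epsilon'M_{k+1}+O_{\epsilon'}(n)$. For small $\epsilon$ and $\epsilon'$, the loss absorbs all terms containing $M_{k+1}$, and the drift of $M_k$ is bounded above by a constant.

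Thus $\mathbb EM_7=O(n)$ for the stopped process. The increments of $M_3$ have conditional second moment $O(1+M_3M_5/n^2+M_7/n)=O(1+M_7/n)$. The strong law for martingales makes the martingale part of $M_3$ almost surely $o(n)$.
\end{proof}

It follows that $A(p)\le m\sum_ssP_s<\infty$ for $p\le1$. Equation~(\ref{chi}) reads
\begin{equation}\label{quad}
q=w(1+2\delta p\,q^2)+A .
\end{equation}
Its series solution is $q=(w+A)\sum_k{\rm Cat}_k\,(F/4)^k$, where ${\rm Cat}_k$ are the Catalan numbers and $F=8\delta pw(w+A)$ agrees with Eq.~(\ref{root}). This series converges exactly when $F\le1$. It diverges at $p=1$, because $\pi_\ell\ge S$. Since $F$ is continuous and strictly increasing on $[0,1]$, both (c) and $\rho>1$ follow.

\medskip\noindent\emph{Short paths and survival above the threshold.}
We use the last few links to spread paths through the network built earlier.

\begin{lemma}\label{sprinkle}
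Fix $j,D,\eta$, and $\mu>1$. Let $G_0$ be a graph on $n$ nodes, and let $\Gamma$ link each pair independently with probability $\eta/n$. For each $v$, let $B(v)$ be a set of nodes within $G_0$-distance $j$ of $v$, not containing $v$. Suppose that each set $B(v)\cup\{v\}$ has at most $D$ nodes, that each node lies in at most $D$ of these sets, and that $\eta\sum_v|B(v)|\ge(\mu+2)n$.

Let $I,I'$ be disjoint sets of $R$ nodes. With probability $1-O(1/R)-o(1)$, the clusters of $G_0\cup\Gamma$ that meet $I$ contain at least $c_1n$ nodes, where $c_1>0$ is a constant, and
\[
d(I,I')\le(1+o(1))\,(j+1)\ln n/\ln\mu .
\]
\end{lemma}

\begin{proof}
Call the nodes of $I\cup I'$ used and those of $I$ active. For each active node $u$, test one at a time the pairs $uv$ of $\Gamma$ for which $B(v)$ is nonempty and $B(v)\cup\{v\}$ contains no used node. When a link is found, mark $B(v)\cup\{v\}$ as used and activate $B(v)$ for the next round. No pair is tested twice.

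While at most $c_0n$ nodes are used, at most $Dc_0n$ nodes $v$ are excluded because of them. For small $c_0$, each active node therefore activates at least $\mu+1$ nodes in conditional mean, with bounded second moment. End round $k$ as soon as $a_k=\lceil R\mu^k\rceil$ nodes are activated, and discard any surplus. Only $O(a_k)$ nodes have then been used. By Chebyshev's inequality, round $k+1$ misses its target with probability $O(1/a_k)$, and these probabilities sum to $O(1/R)$. The exploration can continue until $a_k$ is a fixed fraction of $n$, which proves the first claim.

For the second, stop when $a_k\ge\sqrt n\ln n$, and explore from $I'$ in the same way. The pairs between the two final active sets are untested, so whp one is a link. Each round adds at most $j+1$ to the distance.
\end{proof}

Fix $p\in(1/\rho,1)$. Let $G_0$ be the network at a slightly earlier stage, with $n$ nodes, at which $|C_1|/N$ is within $\epsilon$ of its final value and the growth rate still exceeds $1/p$. In the growing case any stage $n=\lfloor(1-\epsilon/2)N\rfloor$ works. In the static case, use Eq.~(\ref{left}) and the continuity of $S$.

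By the lower bound in Eq.~(\ref{weight}), each remaining attempt can be coupled so that, with a fixed positive probability, it chooses an independent uniform pair of these $n$ nodes. The final network thus contains $G_0\cup\Gamma$ whp, for some $\eta>0$.

Choose $j$ with $\eta\pi_jp^{j+1}>8$, where $\pi_j$ refers to $G_0$. Let $B(v)$ consist of the endpoints of the paths of length $j$ from $v$ that avoid nodes of degree above $\Delta$. The homomorphism bound shows that only $O(n/\Delta)$ paths are lost in expectation, and short cycles cause only $o(n)$ repeated endpoints. For large $\Delta$, we have $\sum_v|B(v)|\ge\pi_jn/2$ with probability at least $1-\epsilon$.

Apply Lemma~\ref{sprinkle} with $\mu=p^{-(j+1)}$. Two uniform nodes of the final giant cluster lie in the giant cluster of $G_0$ with probability $1-O(\epsilon)$. Take $I$ and $I'$ to be sets of $R$ nodes within distance $R$ of them; if these sets meet, there is nothing to prove. Letting $R\to\infty$ and $\epsilon\to0$ gives $d(u,v)\le(1+o(1))\ln N/\ln(1/p)$ whp. Letting $p\downarrow1/\rho$ gives the upper bound in (a).

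Now delete links or nodes. Fix one path from $v$ to each element of $B(v)$, and keep the element only if its path survives. These events have bounded dependence, so the law of large numbers applies. In the surviving network, the mean $\eta\sum_v|B(v)|/n$ is multiplied by $p^{j+1}+o(1)$, for either kind of deletion, and is at least $4-o(1)$. Lemma~\ref{sprinkle} with $\mu=3/2$ gives a cluster of at least $c_1n/R$ nodes with probability $1-\epsilon-O(1/R)-o(1)$. This proves the second half of (b).

\medskip\noindent\emph{No shorter paths and collapse below the threshold.}
Fix $p<1/\rho$. Given the network, let $\Xi=\sum_{u,v}\mathbb P_p(u\leftrightarrow v)$ be the expected sum of squared cluster sizes after link deletion. We show that
\begin{equation}\label{Xi}
\Xi=O_P(N).
\end{equation}
This proves the first half of (b), since connection probabilities under node deletion are at most those under link deletion~\cite{Ham}. It also completes (a), because at most $p^{-L}\Xi$ pairs are within distance $L$. That number is $o(N^2)$ in probability for $L=(1-\epsilon)\ln N/\ln(1/p)$.

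In the static case, $\Xi\le Y_p:=\sum_\ell p^\ell\Pi_\ell$. Fix $p_0\in(p,1/\rho)$ and let $\Lambda=\chi(p_0)+1$ at time $\delta$. Cut $[0,\delta]$ into $J$ intervals of length $\theta\le1/(5m^2\Lambda)$, and choose $p_0>p_1>\dots>p_J=p$. We claim that $Y_{p_k}\le\Lambda N$ whp at time $k\theta$. This is clear for $k=0$.

During the next interval, any $i$ given pairs are all linked with conditional probability at most $(2m^2\theta/N)^i$. A path with $i$ new links consists of $i+1$ old paths. On the event $Y_{p_k}\le\Lambda N$, the conditional mean of the new $Y_{p_k}$ is therefore at most
\[
\sum_i(2m^2\theta/N)^i(\Lambda N)^{i+1}\le2\Lambda N .
\]
So $Y_{p_k}=O_P(N)$ at time $(k+1)\theta$. At that time,
\[
Y_{p_{k+1}}\le\sum_{\ell\le L}p_0^\ell\,\Pi_\ell+(p_{k+1}/p_k)^L\,Y_{p_k}.
\]
Lemma~\ref{conv}(iv) with large $L$ proves the claim for $k+1$.

In the growing case, $F(p)<1$. The smaller root $q$ of Eq.~(\ref{quad}) is then simple and satisfies $4\delta pwq<1$. Taking $\bar q$ slightly above it, we can choose $\bar x$, $\epsilon>0$, $\lambda$, and $\lambda'$ with
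\[
\bar x>1+2\delta p\bar q^2,\qquad (w+\epsilon)\bar x+A+\epsilon\le\bar q,\qquad \max\{1,\,6\delta p(w+\epsilon)\bar q\}<\lambda<\lambda'<\tfrac32 .
\]
Consider only the links created after a large time $n_0$, although their weights are still determined by the full network. Let $Z_k(v)$ be the $k$th moment of the cluster size of $v$ when these links are kept with probability $p$. Put $X=\sum_vZ_1(v)$ and $W=\sum_vZ_2(v)$. Both start at $n_0$, and each new node adds one.

Given the cluster of $u$, the cluster of a node $v$ outside it is stochastically smaller than without conditioning. Hence a new link $uv$ gives
\[
\Delta X\le2pZ_1(u)Z_1(v),\qquad \Delta W\le3p\,[Z_2(u)Z_1(v)+Z_1(u)Z_2(v)] .
\]
By Lemmas~\ref{conv} and \ref{finite}, the following bounds hold for all $n\ge n_0$, with probability tending to one as $n_0\to\infty$:
\begin{equation}\label{good}
\sum_vw(v)Z_1(v)\le(w+\epsilon)X+(A+\epsilon)n,\qquad \sum_vw(v)Z_2(v)\le(w+\epsilon)W+O(n).
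\end{equation}
Indeed, $w(v)\le w+\epsilon$ on $C_1$. The clusters of size at most $K$ give the term $An$, up to $o(n)$. The larger ones contribute at most $mM_3/K$ to the first sum, and all clusters other than $C_1$ contribute at most $mM_3$ to the second.

Stop when Eq.~(\ref{good}) fails, when $X>\bar xn$, or when $W>n^{\lambda'}$. Before this, the drift of $W$ per attempt is at most $6p\bar q(w+\epsilon)W/n+O(1)$. Thus $\mathbb EW=O(n^\lambda)$ for the stopped process, uniformly in $n_0$. As $W$ is nondecreasing, Markov's inequality at dyadic times shows that $W$ causes the stop with probability $O(n_0^{\lambda-\lambda'})$.

The drift of $X$ per attempt is at most $2p\bar q^2$. Since $Z_1^2\le Z_2$, its conditional variance is at most $4m^2(W/n)^2\le4m^2n^{2\lambda'-2}$. Kolmogorov's inequality on dyadic blocks shows that $X$ causes the stop with probability $O(n_0^{2\lambda'-3})$.

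Therefore $X\le\bar xn$ for all $n\ge n_0$, with probability tending to one as $n_0\to\infty$. Restoring the early links merges at most $n_0$ clusters, so $\Xi\le n_0X$. This proves Eq.~(\ref{Xi}) and Theorem~\ref{law}.

\medskip\noindent\emph{Comparison of the growing networks.}
We turn to Theorem~\ref{order}. Write $x=T_2$, which satisfies $x=2\delta(1-x^m)$.

Suppose that $\delta>1/3$, and take $p=1/(8\delta)$. Lemma~\ref{tree} gives $y_s-1\le1/(4\delta-1)$. Equation~(\ref{count}) and $g(1)\le1-S$ give $w\le S\le\delta$. Since $w<1$,
\[
1-F(p)\ge(1-w)\Big(1-\frac{w}{4\delta-1}\Big)>0,
\]
and so $\rho<8\delta$.

Suppose that $\delta\le1/3$. The number $\xi=m^{-1/(m-1)}$ satisfies $\xi\ge\frac23(1-\xi^m)$. This is checked directly for $m=2,3,4$, and $\xi>2/3$ for $m\ge5$. Hence $x\le\xi$ and $w_2<mx^{m-1}\le1$. Isolated nodes start no path of positive length, so $q-1\le w_2(\chi-1)=2\delta w_2pq^2$ coefficientwise. It follows that $\rho\le8\delta w_2<8\delta$, proving (a).

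For $m=2$ and $\delta\ge1$, we have $x\ge(\sqrt{17}-1)/4$. Equation~(\ref{count}) and $g(1)\ge1-x$ give $S^4\ge1-x/\delta=2x^2-1$, so $S>0.684$. By Eq.~(\ref{root}), $\rho\ge8\delta S>5.47\delta$.

At $\delta=1$, the bound $S^4=g(1)\le1-x+(x-S)/2$ gives $S<0.711$. Also $\sum_{s\ge2}\nu_s=x(x-S)<0.0756$, and $y_s-1<0.577$ at $p=1/\rho$. Equation~(\ref{root}) now gives $\rho<5.94$.

\medskip\noindent\emph{Comparison of the static networks.}
Finally, we prove $\rho_{\rm SAP}<2\delta$ for $m=2$ and $\delta\ge1$. Here $w=S$, and Eq.~(\ref{P}) gives $x=T_2=\tanh2t$. Equation~(\ref{count}) gives $\int_0^1S^4\ge P_1(1)>0$, so $S(\delta)>0$. The main step is
\begin{equation}\label{key}
1/\chi>1-b\quad\text{at }t=1,\qquad 0<b\le1 .
\end{equation}
We bound $y_s$ by an increasing function of $s$ plus a remainder. The increasing part is handled by the preference for small clusters, and the remainder by Eq.~(\ref{L2}).

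Put $c=1+b+b^2+b^3$, $\phi_1=c-1$, and $\phi_s=(b+2b^2+2b^3)/s$ for $s\ge2$. The sequence $\phi_s$ decreases, and $\phi_1-\phi_2=b/2$. We claim that
\begin{equation}\label{split}
y_s\le c-\phi_s+b^4h_s,\qquad h_s=\int_{48/49}^1\frac{1-z^s}{1-z}\,dz .
\end{equation}
This is clear for $s=1$. For $s\ge2$, the coefficients in Lemma~\ref{tree} satisfy $\gamma_0=1$, $\gamma_1=1-1/s$, and $\gamma_3\le\gamma_2\le1-2/s$. Their sum is the harmonic number $H_s$. Hence $U_s-c+\phi_s\le b^4(H_s-4+5/s)$.

The last bracket is nonpositive for $2\le s\le24$: it vanishes at $s=2$, decreases until $s=5$, then increases, and is negative at $s=24$. For larger $s$, we need $H_s-h_s=\sum_{j\le s}(48/49)^j/j\le4-5/s$. For $s\ge47$, the sum is below $\ln49<4-5/47$. For $25\le s\le46$, it is below $\ln49-(48/49)^{70}\ln(71/47)<3.8$. This proves Eq.~(\ref{split}).

Let $\|\cdot\|$ denote the norm of $L^2[0,1]$, and put $\omega(t)=b^4\sum_sQ_sh_s$. Minkowski's inequality and Eq.~(\ref{L2}) give
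\begin{equation}\label{omega}
\|\omega\|\le b^4\int_{48/49}^1(1-z)^{-1/2}dz=\tfrac27b^4 .
\end{equation}

For the increasing part, we use
\[
\sum_{s\le k}(\nu_s-P_s)=(1-T_{k+1})(T_{k+1}-S)\ge0 .
\]
Summation by parts gives $\sum_s\nu_s\phi_s\ge\sum_sP_s\phi_s+\frac b2(1-x)(x-S)$. Moreover,
\[
\sum_sP_s\phi_s=(b+2b^2+2b^3)\,g(1)-(b^2+b^3)(1-x).
\]
The inequalities $1-t\le g(1)\le1-x+(x-S)/2$ imply $S\le2t-x$. Combining these facts,
\[
c-\sum_s\nu_s\phi_s\le\psi:=1+b\alpha+(b^2+b^3)\tau,\qquad \tau=2t-x,\quad \alpha=t-(1-x)(x-t).
\]
By Eq.~(\ref{split}) and $\nu_s\le Q_s$, we have $q\le\psi+S(\chi-c)+\omega$. Also $\psi\ge cS$, because $\sum_s\nu_s\phi_s\le(1-S)c$. Therefore
\[
q\le(\psi+\omega)\max\{1,\chi/c\}.
\]

Define $V_c=1/\chi$ for $\chi\ge c$, and $V_c=(2c-\chi)/c^2$ for $\chi\le c$. Then $V_c\le1/\chi$ and $dV_c/dt\ge-b(\psi+\omega)^2/c^2$, and $\chi$ stays finite as long as $V_c$ stays bounded away from zero. Since $2c-1-(1-b)c^2=b(1+b+\dots+b^6)$, Eq.~(\ref{key}) follows from
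\begin{equation}\label{poly}
\big(\|\psi\|+\tfrac27b^4\big)^2<1+b+\dots+b^6 .
\end{equation}

Five integrals over $[0,1]$ enter $\|\psi\|^2$. Integration by parts reduces them to $\tanh2$, $\ln\cosh2$, and
\[
\int_0^2r\tanh r\,dr=1.63418\ldots,\qquad \int_0^2r^2\tanh r\,dr=2.33409\ldots.
\]
The last two values follow from $\tanh r=1+2\sum_{k\ge1}(-1)^ke^{-2kr}$. The results are
\[
\textstyle\int\alpha<0.447,\quad \int\tau<0.3375,\quad \int\alpha^2<0.3024,\quad \int\alpha\tau<0.2512,\quad \int\tau^2<0.2172 .
\]
Thus
\begin{align*}
\|\psi\|^2&\le1+0.894b+0.978b^2+1.178b^3+0.72b^4+0.435b^5+0.218b^6\\
&\le(1+0.45b+0.88b^2)^2 .
\end{align*}
The second inequality holds on $[0,1]$ because every partial sum of the coefficients on the right is at least the corresponding sum on the left. Use the first bound for $\|\psi\|^2$, the second for the cross term, and $b^8\le b^6$. The right side of Eq.~(\ref{poly}) then exceeds the left by at least
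\[
b\,[\,0.106+0.022b-0.178b^2-0.292b^3+0.307b^4+0.197b^5\,].
\]
The inequalities $b^2\le b^4+\frac14$, $b^3\le b^4+\frac{27}{256}$, and $b^5\ge\frac{15}{16}b^4-0.06$ show that the bracket exceeds $0.018$. This proves Eq.~(\ref{key}).

Now set $b=1/\delta$. If $\delta=1$, Eq.~(\ref{key}) says that $\chi$ is finite at time $\delta$. If $\delta>1$, let $c'=1/(1-b)$. Lemma~\ref{tree} gives $q\le\max\{\chi,c'\}$, so $dV_{c'}/dt\ge-b$. Equation~(\ref{key}) gives $V_{c'}(1)>1-b$. Hence $V_{c'}(\delta)>0$, and again $\chi$ is finite at time $\delta$.

It remains to increase $b$ slightly. Taking $z=1-1/k$ in Eq.~(\ref{L2}) shows that $\sum_{s\ge k}Q_s\le2f_z$ has norm at most $2/\sqrt k$ in $L^2[0,\delta]$. Since $A\le\sum_jd_j\sum_{s>j}Q_s$ and $d_j=O(j^{b-2})$, the function $A$ belongs to $L^2[0,\delta]$ for every $b<3/2$. By dominated convergence, it depends continuously on $b$ in this norm. The coefficients of the Riccati equation are therefore continuous in $L^1$, and its solution remains finite on $[0,\delta]$ for some $b>1/\delta$. Thus $\rho_{\rm SAP}<2\delta$, which completes the proof of Theorem~\ref{order}.

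\section{Summary and Discussion}

We have shown that one growth rate $\rho$, obtained from rate equations for path counts, fixes both the typical distance and the random-failure threshold of static and growing AP networks. For two choices and $\delta\ge1$, the networks are ordered GRP, GAP, SRP, SAP, from the shortest paths and greatest tolerance to the longest paths and least tolerance. At the density used in Ref.~\cite{Jo}, the critical retained fraction is $1/8$ for the GRP, between $0.168$ and $0.183$ for the GAP, $1/2$ for the SRP, and strictly above $1/2$ for the SAP.

Theorem~\ref{law} and the comparison of growing networks hold throughout the supercritical phase for every number of choices. The static comparison is proved only for $m=2$ and $\delta\ge1$. It remains open for $m\ge3$ and in the interval $\delta_c<\delta<1$, where $\delta_c\approx0.923$ is the numerical threshold of Ref.~\cite{daCosta}. We have not treated clustering, betweenness centrality, or degree-targeted attacks.

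\end{document}
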